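# Topologically Isotopic Conjugate Plane Cuspidal Curves with Different Braid Monodromy Factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every sufficiently large even degree $d$ there are pairs of irreducible plane cuspidal curves which are diffeomorphic and topologically isotopic, but which are not smoothly isotopic and have non-equivalent braid monodromy factorizations. A single topological isotopy class can contain $2^{cd^{1/3}}$ such pairs, all of different diffeomorphism types.

---

Is the braid monodromy of an algebraic curve $C$ determined by the way in which $C$ lies in $\mathbb{CP}^2$? For the diffeomorphism type of $(\mathbb{CP}^2,C)$ this is Problem 3 of [K1]. Kharlamov and Kulikov [KK1] answered it negatively by a sequence of irreducible cuspidal curves which are not isotopic to their complex conjugates. Their obstruction is topological: every homeomorphism between the two pairs reverses the class of a line. It thus remained possible that only orientations are at fault. We show that the answer stays negative for curves which are both diffeomorphic and topologically isotopic, and that the number of braid monodromy types in a topological isotopy class is not bounded by any polynomial in the degree.

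A curve is *cuspidal* if it has only nodes and ordinary cusps. If its degree is $d$, a generic pencil of lines gives a factorization of the full twist
$$\Delta_d^2=\prod_i\rho_i^{-1}\sigma_1^{s_i}\rho_i,\qquad s_i\in\{1,2,3\},$$
in the braid group $B_d$. Its class modulo Hurwitz moves and simultaneous conjugation is the *braid factorization type* of the curve. Two curves are *topologically* (*smoothly*) *isotopic* if one is carried to the other by an isotopy of $\mathbb{CP}^2$ through homeomorphisms (diffeomorphisms).

By [KT, Theorem 7.1], cuspidal curves of the same braid factorization type are smoothly isotopic. The partial converse in [ACC] requires the critical lines of the pencil to be added to the curve. Catanese [C2] derived from Manetti's surfaces cuspidal curves which are smoothly isotopic but not deformation equivalent; they are not claimed to differ in braid monodromy. The homeomorphic, deformation inequivalent curves collected in [RS] all come in conjugate pairs. For exotic complex curves in the non-projective setting, see [H].

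Our main result is the following. A bar denotes complex conjugation.

**Theorem 1.** *There is $c>0$ such that for every sufficiently large even $d$ there exist $N\ge 2^{cd^{1/3}}$ irreducible plane cuspidal curves $C_1,\dots,C_N$ of degree $d$ with the following properties.*

*(a) The $2N$ curves $C_1,\overline C_1,\dots,C_N,\overline C_N$ are all topologically isotopic.*

*(b) The pairs $(\mathbb{CP}^2,C_i)$ and $(\mathbb{CP}^2,\overline C_i)$ are diffeomorphic. The pairs $(\mathbb{CP}^2,C_i)$ and $(\mathbb{CP}^2,C_j)$, $i\ne j$, are not.*

*(c) No two of the $2N$ curves are smoothly isotopic, and they have $2N$ different braid factorization types.*

The isotopies come from a general criterion. A *double point loop* at a node of $C$ is a loop on $C$ which leaves the node along one branch, returns along the other, and otherwise avoids the singular points. Its push-off into $\mathbb{CP}^2\setminus C$ is defined up to multiplication by meridians. We call the node *inessential* if some double point loop has a contractible push-off. In that case the meridians of the two branches are equal in $\pi_1(\mathbb{CP}^2\setminus C)$.

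**Theorem 2.** *There is an integer $r$ with the following property. Let $C$ be an irreducible plane cuspidal curve. Suppose that for some ball $U$ the pair $(U,C\cap U)$ is diffeomorphic to a Milnor ball with a Milnor fiber of $x^r+y^{r+1}$. Then the surfaces obtained from $C$ by smoothing two sets of inessential nodes of the same cardinality are topologically isotopic.*

Theorem 1 also answers positively the question in [RS] whether homeomorphic irreducible curves can be deformation inequivalent even up to conjugation. We do not decide whether *smoothly* isotopic cuspidal curves can have different braid factorization types, and we do not claim that the bound on $N$ is optimal.

Several ideas below are borrowed. Lifting a map of the plane to a covering by Chisini's theorem, and then applying Mostow rigidity, is the method of [KK1]. Lowering the topological genus of an algebraic curve along a knot of Alexander polynomial one is due to Rudolph [R1]. For handles on immersed surfaces compare [Ka], and for nodal surfaces given by symmetric determinants see [C1].

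**Proof of Theorem 2.** A *tube* is an orientable 1-handle attached to a surface along an arc whose interior misses the surface. It is *trivial* if the arc lies in a small ball around a smooth point. Homotopic arcs in a 4-manifold are isotopic, and the tube is specified by a path in the 2-sphere of oriented planes normal to the arc. Hence, up to smooth isotopy, the result depends only on the homotopy class of the arc, whose ends may slide along the smooth part of the surface (cf. [Bo]).

*Removing a trivial tube.* The pretzel knot $(-3,5,7)$ has Alexander polynomial one and bounds a quasipositive Seifert surface of genus one [R3]. Let $F$ be the boundary connected sum of three such surfaces. By [R2], every quasipositive Seifert surface is isotopic to a subsurface of the fiber of a torus link $(r,r)$, and hence of the fiber of the torus knot $(r,r+1)$. Fix such an $r$ for $F$.

A Milnor fiber is the fiber surface pushed into the ball. Pushing $F$ deeper than the rest, we obtain a smaller ball $U'\subset U$ which meets $C$ in the pushed-in surface $F$. In particular $\pi_1(U'\setminus F)=\mathbb Z$.

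By [FQ, 11.7B], the knot $\partial F$ bounds a locally flat disc in $U'$ whose complement has group $\mathbb Z$. We may assume that the disc is a smooth product in a collar of $\partial U'$. Attach three trivial tubes to it in this collar. By [CP, Theorem 1.2], two locally flat orientable surfaces of the same genus $g\ge3$ in the 4-ball, with complement group $\mathbb Z$ and the same boundary knot of Alexander polynomial one, are topologically ambient isotopic relative to the boundary.

Let $\Sigma$ be obtained from $C$ by replacing $F$ with the disc carrying only two of the tubes. Then a topological isotopy supported in $U'$ takes $C$ to $\Sigma$ with one trivial tube. The part of $\Sigma$ lying in the collar or outside $U'$, with the singular points removed, is smooth and connected.

Inessential nodes of $C$ remain inessential for $\Sigma$, with loops in this smooth part. Indeed, $\pi_1(U'\setminus F)$ is generated by a meridian. So a portion of a double point loop in $F$ can be replaced by a path in $\partial F$ without changing the class of the push-off. Moreover, the complements of $C$ and $\Sigma$ have the same fundamental group by van Kampen's theorem.

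*Trading a tube for a kink.* Let $P$ be a smooth complex function on a closed disc $D$, with finitely many zeros, all interior. Suppose that near each zero $z_0$ it is a nonvanishing function times $z-z_0$, $\overline{z-z_0}$ or $(z-z_0)^2$. Call these zeros of type $+$, $-$ and $2$. Then $w^2=P(z)$ is an immersed surface in $D\times\mathbb C$, with a node over each zero of type $2$.

Up to smooth isotopy relative to the boundary, this surface depends only on $P$ near $\partial D$ and on the list of types. To see this, write $P$ as $e^\varphi$ times the product of the displayed factors, and move the zeros, correcting $\varphi$ near $\partial D$. Once two such functions have the same zeros, their ratio is $e^\psi$ with $\psi=0$ near $\partial D$, and we contract $\psi$ to zero.

Creating a pair of zeros $(+,-)$ attaches a tube along the vertical segment between the two sheets. Indeed, take the model $P=(\operatorname{Re}z)^2+s+i\operatorname{Im}z$. The surface lies in the hypersurface $\operatorname{Im}z=\operatorname{Im}w^2$, where it is the hyperboloid
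$$(\operatorname{Re}w)^2-(\operatorname{Im}w)^2-(\operatorname{Re}z)^2=s,$$
and $s$ passes from positive to negative values.

Replacing a zero $(+)$ by $(2,-)$ is the connected sum with a fixed immersed sphere in $S^4$. We call this adding a *kink*. A kink can be slid along the smooth part of a surface.

A node has the list $(2)$, and its smoothing has the list $(+,+)$. The list $(2,+,-)$ therefore describes both the node with a tube between its branches and the smoothing with a kink. If the node is inessential, this tube is trivial: slide one end of its arc along the double point loop, and contract the resulting arc.

For a set $\mathcal N$ of inessential nodes, denote the smoothings by $C(\mathcal N)$ and $\Sigma(\mathcal N)$. Let $p,q\notin\mathcal N$ be inessential nodes. They stay inessential when other nodes are smoothed in small balls. So we have isotopies
$$\Sigma(\mathcal N\cup q)+\text{trivial tube}\ \sim\ \Sigma(\mathcal N\cup p\cup q)+\text{kink}\ \sim\ \Sigma(\mathcal N\cup p)+\text{trivial tube}.$$
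Thus $C(\mathcal N\cup q)$ and $C(\mathcal N\cup p)$ are topologically isotopic. Exchanging nodes one at a time proves the theorem. $\square$

We next need three lemmas on coverings. A finite map $f:X\to\mathbb{CP}^2$ from a normal surface is called *generic* if:

- at smooth points it has one of the forms $(x,y)$, $(x,y^2)$, $(x,y^3+xy)$;
- at singular points, which count as critical, its local degree is two;
- a fiber contains at most one critical point, or exactly two fold points with transversal branch curves.

At a singular point $w^2=g(x,y)$ the branch curve has the singularity $g=0$. The nodes lying under $A_1$-points of $X$ are called *special*. Away from the singular points of $X$, a generic map is stable under small deformations. We write $X^\circ$ for the smooth locus of $X$.

A flat triple covering of $(\mathbb C^2,0)$ is given by a binary cubic
$$\Phi=a_0u^3+a_1u^2v+a_2uv^2+a_3v^3$$
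with holomorphic coefficients [Mi]. It is the Stein factorization of $\{\Phi=0\}\subset\mathbb C^2\times\mathbb{CP}^1$, and its branch curve is the discriminant of $\Phi$. Suppose that all $a_i(0)=0$. We say that $\Phi$ has

- *type 1* if the discriminant has an ordinary quadruple point;
- *type 2* if $a_1(a_2^2-4a_1a_3)=0$ has an ordinary triple point, $a_0\in\mathfrak m^2$, and $a_0$ has order exactly two on $a_1=0$.

In type 1 the surface $\{\Phi=0\}$ is smooth. In type 2 it has one $A_1$-point, at $v=0$ on the central fiber, and the discriminant consists of an ordinary cusp and two smooth branches with three distinct tangents. By adjunction, the central fiber gives a $(-3)$-curve on the minimal resolution. So the covering surfaces are the cyclic quotient singularities with resolution chains $(-3)$ and $(-3,-2)$.

The type depends only on $\Phi$ modulo $\mathfrak m^3$. The square of the maximal ideal $\mathfrak m_X$ of the covering surface is contained in $\mathfrak m\mathcal O_X$. Hence the type is unchanged if the projection is modified modulo $\mathfrak m_X^6$.

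**Lemma 1.** *Let $C\subset U$ be the branch curve of a small deformation of a germ of type $e$ to a generic covering of a Milnor ball $U$. For $e=2$ assume that the $A_1$-point is kept. Then $\pi_1(U\setminus C)$ is generated by the standard meridians $\mu_1,\mu_2$ at a cusp of $C$. If $e=1$, then $\mu_1^2=\mu_2^2$.*

*Proof.* The germs of type $e$ form a connected family with equisingular discriminants, so locally they have a common Milnor ball. Near each germ the allowed deformations form a smooth family, since keeping the $A_1$-point is one transversal equation. The non-generic ones form an analytic subset, which is proper by Sard's theorem. Hence the topological type of $(U,C)$ depends only on $e$.

Consider $\mathbb C^4$ with coordinates $(s,a_1,a_2,a_3)$, put $a_0=s^e$, and let $\mathcal D_e$ be the discriminant hypersurface. A general plane through the origin gives a germ of type $e$, and a general small translate of the plane gives a deformation as in the statement. The local Zariski–Lefschetz theorem [HL] identifies the group of such a slice with the local group of $\mathcal D_e$. Since $\mathcal D_e$ is weighted homogeneous,
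$$\pi_1(U\setminus C)=\pi_1(\mathbb C^4\setminus\mathcal D_e).$$

The part $s\ne0$ of this complement is the product of $\mathbb C^*$ and the space of monic cubics without multiple roots. Its group is $\mathbb Z\times B_3$, and $B_3$ is the local group at a cusp. Along a meridian of $s=0$, one root goes $e$ times around the other two. So this meridian is the generator of $\mathbb Z$ times $(\sigma_2\sigma_1^2\sigma_2)^{\pm e}$. Killing it shows that $B_3$ maps onto the whole group and that $(\sigma_2\sigma_1^2\sigma_2)^e$ becomes central.

For $e=1$, the full twist $\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2$ is central as well. Thus $\sigma_1^2$ is central, and it equals its conjugate $\sigma_2^2$. $\square$

**Lemma 2.** *Let $X$ be a normal projective surface whose singularities, with at most two exceptions, are hypersurface double points. Consider a linear system containing all products of 24 members of a very ample system and one member of a base point free system. At the exceptional points prescribe germs of maps to $\mathbb{CP}^2$ modulo $\mathfrak m_X^6$, with distinct values. Then a general net with these jets defines a finite map which is generic outside the exceptional points and has no other critical points in their fibers.*

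*Proof.* The system surjects onto $\bigoplus\mathcal O_{x_i}/\mathfrak m_{x_i}^{n_i}$ whenever the $x_i$ are distinct and $\sum n_i\le24$. So the 3-jets of the net at any three further points are arbitrary. Each failure imposes more conditions than the points involved have parameters:

- a base point, a bad germ at a smooth point, or a smooth critical point in the fiber of a singular point: at least $3>2$;
- two smooth critical points in a fiber which are not transversal folds: $5>4$;
- three smooth critical points in a fiber: $7>6$;
- local degree greater than two at a double point, or two singular points in a fiber: at least $1>0$.

The map is finite because the line bundle is ample. $\square$

**Lemma 3.** *Let $f:X\to\mathbb{CP}^2$ and $f':X'\to\mathbb{CP}^2$ be generic coverings of degree at least 12, with irreducible branch curves $C$ and $C'$. Suppose that $X$ and $X'$ have the same number of $A_1$-points and no other singularities, that the special nodes of $C'$ are inessential, and that $f'$ has arbitrarily small deformations with smooth source.*

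*Then every homeomorphism $h:(\mathbb{CP}^2,C)\to(\mathbb{CP}^2,C')$ lifts to an orientation preserving homeomorphism $\tilde h:X\to X'$. If $h$ is a diffeomorphism, then $\tilde h$ takes the classes of disjoint smooth spheres in $X^\circ$ to the classes of disjoint smooth spheres in $X'^\circ$.*

*Proof.* Transport the monodromy of $f$ to $\pi_1(\mathbb{CP}^2\setminus C')$ by $h$. It sends meridians to transpositions. These generate $S_3$ at each cusp, and are equal or disjoint at each node. They are equal at the special nodes of $C'$, since these are inessential. By counting, they are disjoint at all other nodes.

Let $C''$ be the branch curve of a deformation of $f'$ with smooth source. It is obtained by smoothing the special nodes of $C'$, which does not change the group of the complement. So the transported monodromy and that of $f'$ both define generic coverings by smooth surfaces, branched along $C''$. A generic covering of degree at least 12 by a smooth surface is determined by its branch curve [K2], [N]. Hence the two monodromies are conjugate, and $h$ lifts. Every homeomorphism of $\mathbb{CP}^2$ preserves orientation, so $\tilde h$ does too.

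Now let $h$ be smooth. Move the spheres so that they miss $f^{-1}(\operatorname{Sing}C)$ and meet the ramification curve transversally. Near the images of the finitely many intersection points, isotope $h$ through diffeomorphisms of pairs to the form $(x,y)\mapsto(x,y)$ or $(\bar x,\bar y)$, where the curves are given by $y=0$. The lift is then a local diffeomorphism along the spheres. $\square$

**Proof of Theorem 1.** We first construct a degenerate covering. All our curves will be branch curves of its deformations.

*Step 1: nodal surfaces.* Let $Z$ be the compact ball quotient of [KK2], also used in [KK1]. It has $K_Z^2=333$ and no anti-holomorphic automorphisms. Exchanging the factors is a real structure on $Z\times\overline Z$. Choose a real very ample class $A$ and a smooth real complete intersection surface $S\subset Z\times\overline Z$. Put $V=S\times\mathbb{CP}^1$, with the product real structure.

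Let $\xi$ be the pull-back of $\mathcal O_{\mathbb{CP}^1}(1)$. Let $\kappa_1,\kappa_2$ be the pull-backs of the class $K_Z$ under the two projections $V\to Z$. The first projection is holomorphic and the second is anti-holomorphic.

For a large $l$, consider the real linear system $|4lA+2\xi|$. By the Lefschetz theorem, its members have fundamental group $\pi_1(Z\times Z)$. By adjunction, their canonical class is the pull-back of the ample class $K_S+4lA$. We call a member *determinantal* if its equation is
$$\alpha\gamma=\beta^2,\tag{1}$$
where $\alpha,\beta,\gamma$ are sections of $2lA+\xi+\kappa_1$, $\ 2lA+\xi$ and $2lA+\xi-\kappa_1$.

A general determinantal surface $Y$ has a fixed number $\nu$ of $A_1$-points, at $\alpha=\beta=\gamma=0$, and is smooth elsewhere. On $Y^\circ$ the divisor of $\alpha$ is twice a divisor, by (1). Therefore
$$\xi=\kappa_1\quad\text{in }H^2(Y^\circ;\mathbb Z/2).\tag{2}$$

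Choose two points of $S$, with local coordinates $x,y$ at each, and let $(u:v)$ be coordinates on $\mathbb{CP}^1$. For large $l$ we can prescribe, modulo a high power of $(x,y)$,
$$(\alpha,\beta,\gamma)=\big(v,\ u,\ (x^r+y^{r+1})v\big)\quad\text{and}\quad(\alpha,\beta,\gamma)=(u,\ yv,\ xv+yu)$$
at the first and second point respectively. Here $r$ is as in Theorem 2. Let $Y_0$ be general with these jets.

By Bertini's theorem and finite determinacy, the singularities of $Y_0$ are $\nu$ points $A_1$ and one point $w^2=x^r+y^{r+1}$. Moreover, $Y_0$ contains the fiber $\ell$ over the second point. This fiber passes through exactly one singular point, the $A_1$-point $u=0$. Since $K\cdot\ell=0$, its strict transform on the resolution is a $(-2)$-curve.

*Step 2: two triple points.* Blow up a general point of $\ell$. Then blow up a general point of $Y_0$, and two distinct points on its exceptional curve. Denote the surface by $Y_0^+$ and the total exceptional classes by $E_0,E_1,E_2,E_3$. The surface contains the curves
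$$\Gamma_1=E_1-E_2-E_3,\qquad \Gamma_2=\ell-E_0 .$$

For large $l'$, put
$$H_0=2l'A+\xi-E_0-2E_1-E_2-E_3 .$$
This is the sum of the globally generated classes $A$, $\ A+\xi-E_0$ and $(2l'-2)A-2E_1-E_2-E_3$. For the last one, note that $2E_1+E_2+E_3$ is cut out by the ideal $(x,y^2)(x^2,y)$ in suitable local coordinates, and that $A$ comes from an ample class on the Stein factorization of $Y_0\to S$.

A curve of $H_0$-degree zero must map to a point of $S$, so it is $\Gamma_1$ or $\Gamma_2$. Contracting these two curves gives a normal surface $Y_0'$ with cyclic quotient points $(-3)$ and $(-3,-2)$.

Now let $Y$ vary in $|4lA+2\xi|$ near $Y_0$, and let the four centers vary freely. The two new singularities are rational, so $H^1(Y_0^+,jH_0)=0$ for large $j$. Thus a large *odd* multiple $H_1$ of $H_0$ contracts the family $Y^+$ to a flat family $Y'$, on which $H_1$ is very ample. For general centers on a given $Y$ we have $Y'=Y^+$. Indeed, a contracted curve lies near $\Gamma_1\cup\Gamma_2$ and so maps to a point of $S$, and for general centers $H_0$ is positive on all such curves.

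All choices so far are independent of $d$.

*Step 3: the polarization.* Fix a finite linear projection $Y_0'\to\mathbb{CP}^2$ and general affine coordinates on the plane. Enumerate the points with nonnegative integer coordinates so that the first $n$ lie in $[0,\sqrt n]^2$. Choose preimages $o_1,o_2,\dots$ of these points. They are smooth unramified points off the exceptional curves.

Let $W$ be a subscheme of $\bigcup_{i\le n}\operatorname{Spec}\mathcal O/\mathfrak m_{o_i}^3$. Hermite interpolation on the grid shows that $H^0(jH_1)$ surjects onto $H^0(\mathcal O_W)$ for $j\ge6(\sqrt n+1)$. By Serre vanishing and Castelnuovo–Mumford regularity, there is a constant $c_0$ such that
$$\mathcal I_W(jH_1)\ \text{ is globally generated and has }H^1=0\quad\text{for }j\ge c_0\sqrt n.\tag{3}$$

Take integers $k\ge2\nu$ and $k'\ge0$. For $i\le k$, let $W_i$ be a curvilinear subscheme of length three at $o_i$, and put $b_i=24+2i$. For $k<i\le k+k'$, let $W_i=o_i$ and $b_i\in\{24,25\}$. Let $X_0$ be the blow-up of $Y_0'$ along the $W_i$, with exceptional Cartier divisors $\mathcal E_i$.

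Varying $Y$, the four centers and the $W_i$ gives a flat family $X_t$. For $i\le k$, the deformed $W_i$ is locally given by $y=P(x)=0$ with $P$ cubic, and the only possibly singular chart of the blow-up is $yw=P(x)$. So $X_0$ has an $A_2$-point there. The surface $X_t$ has one $A_1$-point there if $P$ has a double and a simple root, in which case we call $W_i$ *nodal*. It is smooth there if $W_i$ is reduced.

For an odd number $m$, put
$$L=mH_1-\sum_i b_i\mathcal E_i=mH_1-\sum_{j\ge1}\ \sum_{b_i\ge j}\mathcal E_i .$$
Apply (3) to each inner sum, with $n=k+k'$ for $j\le25$ and with $n=k$ for $j>25$. The first 24 inner sums equal the whole exceptional divisor, and adding $H_1$ to the corresponding globally generated class makes it very ample. Hence there is a constant $c_1$ such that
$$m\ge c_1\big(k^{3/2}+\sqrt{k'}\big)\tag{4}$$
implies $m>b_k$ and $L=24H+G$, with $H$ very ample and $G$ globally generated. By the vanishing in (3), the sections used here extend to the family near $t=0$. We assume (4), and near $t=0$ we use nets of such extendable sections. Note that $L^2\ge12$.

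For $I\subset\{1,\dots,k\}$, consider the data $t$ in which $W_i$ is nodal for $i\in I$ and reduced otherwise, and $Y$ is either determinantal or smooth. This gives two irreducible parameter varieties. Restrict to dense open subsets on which $Y$ and the centers are general and $h^0(X_t,L)$ is constant, and take all generic nets in $|L|$. Their branch curves form connected equisingular families $\mathcal F_I^{\rm det}$ and $\mathcal F_I^{\rm sm}$. The latter can be taken invariant under complex conjugation, since $V$, $A$ and $\xi$ are real.

*Step 4: inessential nodes.* A cyclic quotient singularity is determined by its resolution chain. So by Lemma 2 there is a net on $X_0$ which has types 1 and 2 at the two triple points and is generic elsewhere.

Choose a general small $t$ with $Y$ determinantal and all of $W_1,\dots,W_k$ nodal. Using Lemma 2 again, perturb the net so that it is generic on $X_t$. Let $C^\flat$ be the branch curve, and put $\pi=\pi_1(\mathbb{CP}^2\setminus C^\flat)$. This curve contains a Milnor fiber of $x^r+y^{r+1}$ in a ball, and it has $\nu+k$ special nodes. We claim that all of them are inessential.

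Let $U$ be a ball around the image of an $A_2$-point. There $C^\flat$ is a one-nodal deformation $w^2=z^2(z+\varepsilon)$ of a cusp. It is irreducible, and $\pi_1(U\setminus C^\flat)$ is generated by a meridian. So these $k$ nodes are inessential.

By Lemma 1 for type 1, the relation $\mu_1^2=\mu_2^2$ holds in $\pi$ at some cusp. On our fixed $X_t$, the variety of pairs (generic net, point of the form $(x,y^3+xy)$) is irreducible, because 3-jets of nets can be prescribed. So the monodromy of the family of branch curves is transitive on cusps, and the relation holds at every cusp.

Now let $U$ be the ball around the image of the point of type 2. By Lemma 1, $H_1(U\setminus C^\flat)$ is cyclic, so $C^\flat\cap U$ is irreducible. The image of $\pi_1(U\setminus C^\flat)$ in $\pi$ is generated by $\mu_1,\mu_2$, which satisfy
$$\mu_1\mu_2\mu_1=\mu_2\mu_1\mu_2,\qquad\mu_1^2=\mu_2^2 .$$
The covering monodromy maps this image onto $S_3$. The kernel is generated by the central element $\mu_1^2$, which is the square of every meridian in $U$.

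Take a double point loop in $U$ at the special node, and let $\mu$ be the meridian of one branch. Both branches have the same transposition, so the image of the push-off in $S_3$ commutes with that transposition. The push-off is therefore a power of $\mu$ in $\pi$, and the node is inessential.

Finally, the quadruples $(\alpha,\beta,\gamma,p)$ with $\alpha(p)=\beta(p)=\gamma(p)=0$ form a vector bundle over $V$, and the remaining data vary in irreducible fibers. So the monodromy of $\mathcal F^{\rm det}_{\{1,\dots,k\}}$ is transitive on the $\nu$ nodes coming from $Y$. One of them is inessential, hence all are. This proves the claim.

Smoothing all special nodes gives a curve in $\mathcal F^{\rm sm}_\varnothing$. It is irreducible, because its ramification curve is smooth and lies in the ample class $K+3L$. The two branches at an inessential node belong to one component, so $C^\flat$ is irreducible too.

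*Step 5: topological isotopies.* For each $I$ with $|I|=\lfloor k/2\rfloor$, choose $C_I\in\mathcal F_I^{\rm det}$ close to $C^\flat$, and denote its covering surface by $X_I$. Choose also $C'\in\mathcal F^{\rm sm}_{I'}$ close to $C^\flat$, where $|I'|=\lfloor k/2\rfloor+\nu\le k$.

All these curves are obtained from $C^\flat$ by smoothing the same number of special nodes. They are irreducible and cuspidal, and by Theorem 2 they are topologically isotopic. The curves $C'$ and $\overline{C'}$ lie in one connected equisingular family. Hence
$$C_I\sim C'\sim\overline{C'}\sim\overline C_J$$
for all $I,J$. This proves (a).

*Step 6: smooth obstructions.* Let $h:(\mathbb{CP}^2,C_I)\to(\mathbb{CP}^2,C_J)$ be a diffeomorphism. We show that $I=J$ and that $h$ preserves the class of a line. The special nodes of $C_I$ and $C_J$ are still inessential. So Lemma 3 gives a lift $\tilde h:X_I\to X_J$, with $\tilde h^*L=\pm L$.

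The minimal resolution of $X_J$ is a blow-up of the minimal resolution of $Y$, which is a minimal surface of general type. By [Br], every smooth sphere of square $-1$ in such a blow-up represents, up to sign, one of the total exceptional classes. Call the $L$-degree of such a class its *size*. For $i\le k$ there are exactly three classes of size $b_i$, namely those over $W_i$.

Suppose that $i\in J\setminus I$. Then $X_I^\circ$ contains three disjoint exceptional spheres of size $b_i$. By Lemma 3, all three classes over $W_i$ in the resolution of $X_J$ are represented in $X_J^\circ$. This is impossible, because the $(-2)$-curve over the $A_1$-point is the difference of two of these classes and so has nonzero intersection with them. Thus $I=J$.

The classes of odd size are represented by disjoint spheres in $X_I^\circ$, since $b_1,\dots,b_k$ are even. So $\tilde h$ permutes them up to sign. Since $mH_1$ is an odd multiple of $H_0$, equation (2) gives
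$$L+\sum_{L\cdot E\ \rm odd}E=\xi=\kappa_1\quad\text{in }H^2(X_I^\circ;\mathbb Z/2).$$
Consequently
$$\tilde h^*\kappa_1=\kappa_1\quad\text{in }H^2(X_I^\circ;\mathbb Z/2).\tag{5}$$

On the other hand, $\tilde h$ induces an automorphism of $\pi_1(X_I)=\pi_1(Z)\times\pi_1(Z)$. It preserves or exchanges the factors, since their union is the set of elements with non-abelian centralizer. By Mostow rigidity and the choice of $Z$, every automorphism of $\pi_1(Z)$ is induced, up to conjugation, by a holomorphic automorphism. Since $Z$ is aspherical, $\tilde h^*\kappa_1$ is either $\kappa_1$ or $\kappa_2$. We have $L\cdot\kappa_1>0$. So if $\tilde h^*L=-L$, then $\tilde h^*\kappa_1=\kappa_2$, and (5) yields
$$\kappa_1=\kappa_2\quad\text{in }H^2(X_I^\circ;\mathbb Z/2).\tag{6}$$

The local fundamental group of an $A_1$-point is generated by a lift of $\mu'\mu^{-1}$, where $\mu,\mu'$ are the meridians at the special node below it. These meridians are equal, so $\pi_1(X_I^\circ)=\pi_1(X_I)$. The map $X_I^\circ\to Z\times Z$ is thus an isomorphism on $\pi_1$ with aspherical target, and hence it is injective on $H^2(\,\cdot\,;\mathbb Z/2)$. Since $K_Z^2$ is odd, $K_Z$ is nonzero modulo 2. So $\kappa_1\ne\kappa_2$ modulo 2, contradicting (6). Therefore $h$ preserves the class of a line.

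Complex conjugation is a diffeomorphism, so (b) follows. A smooth isotopy from $C_I$ to $\overline C_J$, followed by conjugation, would give a diffeomorphism from $(\mathbb{CP}^2,C_I)$ to $(\mathbb{CP}^2,C_J)$ reversing the class of a line. Hence no two of our curves are smoothly isotopic, and (c) follows from [KT, Theorem 7.1].

*Step 7: degrees.* Put $q(m)=3m^2H_1^2+mH_1\cdot K$, computed on a smooth $Y^+$. This number is even by the adjunction formula. The Hurwitz formula gives
$$\deg C_I=L\cdot(3L+K)=q(m)-3\sum_{i\le k}b_i(3b_i-1)-\sum_{i>k}b_i(3b_i-1).$$
The terms of the last sum are $1704$ and $1850$, whose greatest common divisor is 2. So this sum can take every even value from some constant $\delta_0$ on.

Given a large even $d$, put $k=\lfloor\varepsilon d^{1/3}\rfloor$ with $0<\varepsilon\le1$. Let $m$ be the least positive odd number for which
$$\delta=q(m)-d-3\sum_{i\le k}b_i(3b_i-1)\ge\delta_0 .$$
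Then $m\ge c_2\sqrt d$ with $c_2>0$ independent of $\varepsilon$, and both $m$ and $\delta$ are $O(\sqrt d)$. Choose $k'$ and the $b_i$ with $i>k$ so that the last sum equals $\delta$. Then $k'=O(\sqrt d)$.

For a sufficiently small fixed $\varepsilon$ and all large $d$, both (4) and $k\ge2\nu$ hold. The curves $C_I$ then have degree $d$, and their number is
$$N=\binom{k}{\lfloor k/2\rfloor}\ge\frac{2^k}{k+1}\ge2^{cd^{1/3}}$$
with $c=\varepsilon/2$. $\square$
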